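\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title{A short proof of the Kalton--Litvak theorem on cubic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton and Litvak proved that a finite-dimensional $p$-normed space whose
envelope is close to a cube has a quotient of almost full dimension which is
close to a cube. We give a short elementary proof, with a better dependence on
the codimension. We also remove the iterated logarithm from their estimate of
the dimension of a cubic quotient in terms of non-convexity.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-normed space may be far from its Banach envelope even when the envelope
is close to $\ell_\infty^n$. Kalton and Litvak \cite{KL} showed that this
defect disappears in a quotient of small proportional codimension. The purpose
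of this note is to prove their theorem by a direct argument.

We keep the notation of \cite{KL}. All spaces are real and finite-dimensional.
For $0<p\le1$, a $p$-normed space $X$ carries a quasi-norm whose $p$-th power is
subadditive. Its unit ball is $B_X$, its envelope $\hat X$ is normed by the
convex hull of $B_X$, and $\delta_X=d(X,\hat X)$, where $d(\cdot,\cdot)$ is the
Banach--Mazur distance. For a bounded set $S\subset\mathbb R^n$, let $\Delta S$
be the convex hull of $S\cup(-S)$. For $m\in\mathbb N$ and $0<\theta<1$ put
\begin{align*}
\Delta_mS&=\Big\{\frac1m\sum_{k=1}^m\lambda_kx_k:\
 |\lambda_k|\le1,\ x_k\in S\Big\},\\
\Gamma_\theta S&=\Big\{(1-\theta)\sum_{k=0}^\infty\theta^k\lambda_kx_k:\
 |\lambda_k|\le1,\ x_k\in S\Big\}.
\end{align*}
The second set is the geometric hull of $S$, introduced in \cite{KL}. We write
$[n]=\{1,\dots,n\}$ and $B^\infty=[-1,1]^n$. For $\sigma\subset[n]$, $P_\sigma$
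is the coordinate projection onto $\mathbb R^\sigma$ and
$B^\infty_\sigma=P_\sigma B^\infty$.

The main theorem of Kalton and Litvak \cite[Theorem 3.3]{KL} says that if
$B^\infty\subset\Delta S\subset dB^\infty$, then
$B^\infty_\sigma\subset(C/\epsilon)\Gamma_\theta P_\sigma S$ for some $\sigma$
with $|\sigma|\ge(1-\epsilon)n$, where
$1-\theta=cd^{-2}\epsilon^5(1-\ln\epsilon)^{-1}$. In Section~\ref{cube} we prove
this with $\epsilon^3$ allowed in place of $\epsilon^5$ (Theorem~\ref{main}), and
deduce the statement on quotients (Theorem~\ref{quotient}). In
Section~\ref{nonconvex} we show that every $p$-normed space has a cubic quotient
of dimension at least of order $\ln\delta_X$ (Theorem~\ref{log}). This order was
conjectured in \cite{KL}, where $\ln\delta_X/\ln\ln\delta_X$ was obtained.
Section~\ref{hulls} contains two facts on geometric series used in both parts.

The proof in \cite{KL} approximates every vertex of a projected cube in the
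supremum norm. It takes from Alesker \cite{A} a decomposition of the coordinates
into blocks, produced by the Szarek--Talagrand iteration \cite{ST} of the
Sauer--Shelah lemma \cite{Sa}, \cite{Sh}. A further induction then cancels the
errors which each block creates on the next. We avoid both the decomposition
and the induction, by two observations. First, the vertices need not be
approximated. It is enough to find in each orthant a bounded vector whose
coordinates stay away from zero, since subtracting such vectors contracts the
cube. Second, if one starts from a grid with about $1/\epsilon$ levels instead of
from the vertices, a single dimension count supplies these vectors on
$(1-\epsilon)n$ coordinates at once.

The individual tools are known. The dimension count is a form of the
Haussler--Long extension \cite{HL} of the Sauer--Shelah lemma; see also Vershynin
\cite[Theorem 2.4]{V}. We prove it by the linear algebra method of Smolensky
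\cite{Sm} and Gurvits \cite{Gu}. The sampling step is Maurey's empirical method
\cite{P}. Sampling followed by a pigeonhole choice of the exceptional
coordinates already occurs in \cite{KL}. The only result used without proof in
Sections \ref{hulls} and \ref{cube} is Hoeffding's inequality.

\section{Geometric hulls}\label{hulls}

Both lemmas of this section are essentially in \cite[Section 2]{KL}.

\begin{Lem}\label{iterate}
Let $B,S\subset\mathbb R^n$ be bounded, and suppose that
$B\subset\Delta_MS+(1-\gamma)B$, where $0<\gamma\le\frac12$. If
$0<M(1-\theta)\le\gamma$, then
$$B\subset\frac{2}{M(1-\theta)}\,\Gamma_\theta S.$$
\end{Lem}

\begin{proof}
By iteration, each $u\in B$ can be written as
$$u=\frac1M\sum_{j=0}^\infty\ \sum_{k=jM}^{(j+1)M-1}(1-\gamma)^j\lambda_kx_k,
\qquad |\lambda_k|\le1,\ x_k\in S.$$
Bernoulli's inequality gives $\theta^M\ge1-\gamma$. So for $k<(j+1)M$ we have
$(1-\gamma)^j\le2(1-\gamma)^{j+1}\le2\theta^k$, and the coefficient of $x_k$ has
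modulus at most $2\theta^k/M$.
\end{proof}

\begin{Lem}\label{pconvex}
If $Y$ is $p$-normed, then
$\Gamma_\theta B_Y\subset p^{-1/p}(1-\theta)^{1-1/p}B_Y$.
\end{Lem}

\begin{proof}
If $y\in\Gamma_\theta B_Y$, then $\|y\|^p\le(1-\theta)^p/(1-\theta^p)$, and
$1-\theta^p\ge p(1-\theta)$ by concavity.
\end{proof}

\section{Projections close to the cube}\label{cube}

Given an integer $q\ge2$, let $G$ be the grid $\{0,1,\dots,q-1\}^n$.

\begin{Lem}\label{grid}
For every non-empty $F\subset G$ there is $\tau\subset[n]$ with
$$2^{n-|\tau|}\,|F|\le(q+1)^n$$
such that, for each $s\in\{-1,1\}^\tau$, some $a,b\in F$ satisfy
$s_i(a_i-b_i)\ge1$ for all $i\in\tau$.
\end{Lem}

\begin{proof}
For $h\in G$ put $\tau(h)=\{i:h_i\ne0\}$ and
$f_h(a)=\prod_{i\in\tau(h)}\mathbf 1_{\{a_i\ge h_i\}}$. The $f_h$ span all
functions on $G$: this is clear for $n=1$, and follows in general by taking
products. Call $h$ \emph{shattered} if every $J\subset\tau(h)$ equals
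$\{i\in\tau(h):a_i\ge h_i\}$ for some $a\in F$. If this fails for $J$, then
$$\prod_{i\in J}\mathbf 1_{\{a_i\ge h_i\}}
\prod_{i\in\tau(h)\setminus J}\big(\mathbf 1_{\{a_i\ge h_i\}}-1\big)=0
\qquad\text{for all }a\in F.$$
Expanding, we see that on $F$ the function $f_h$ is a linear combination of
functions $f_g$ with $|\tau(g)|<|\tau(h)|$. Hence the $f_h$ with $h$ shattered
span $\mathbb R^F$, and there are at least $|F|$ of them. Since
$$\sum_{h\in G}2^{n-|\tau(h)|}=(q+1)^n,$$
some shattered $h$ has $2^{n-|\tau(h)|}\le(q+1)^n/|F|$. Take $\tau=\tau(h)$, and
let $a$ and $b$ correspond to $J=\{i:s_i=1\}$ and $J=\{i:s_i=-1\}$ respectively.
\end{proof}

\begin{Thm}\label{main}
Let $c=10^{-6}$ and $0<\epsilon<1$. Suppose that $S\subset\mathbb R^n$ satisfies
$B^\infty\subset\Delta S\subset dB^\infty$, and that
$$0<1-\theta\le c\,d^{-2}\epsilon^3(1-\ln\epsilon)^{-1}.$$
Then some $\sigma\subset[n]$ with $|\sigma|\ge(1-\epsilon)n$ satisfies
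$$B^\infty_\sigma\subset(96/\epsilon)\,\Gamma_\theta P_\sigma S.$$
\end{Thm}

\medskip
\noindent{\bf Remark.} The range of $\theta$ contains
$1-cd^{-2}\epsilon^5(1-\ln\epsilon)^{-1}$, so \cite[Theorem 3.3]{KL} is a special
case.

\begin{proof}
Put $q=\lceil5/\epsilon\rceil\le6/\epsilon$ and
$m=\lfloor(8q(1-\theta))^{-1}\rfloor$. Since $\ln(2q^2)\le5(1-\ln\epsilon)$, the
hypothesis gives $(1-\theta)^{-1}\ge512\,d^2q^3\ln(2q^2)$. Therefore
\begin{equation}\label{m}
\frac1{8q}\le2m(1-\theta)\le\frac1{4q},\qquad m\ge32\,d^2q^2\ln(2q^2).
\end{equation}

We first approximate the grid. For $a\in G$, the point $a/q$ lies in $\Delta S$,
so it is the mean of a random vector with values in
$S\cup(-S)\subset dB^\infty$. Let $y^a\in\Delta_mS$ be the average of $m$
independent copies of this vector, and put
$$\omega_a=\Big\{i:\ \Big|y^a_i-\frac{a_i}q\Big|>\frac1{4q}\Big\}.$$
By Hoeffding's inequality \cite{H}, an average of $m$ independent variables with
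values in $[-d,d]$ deviates from its mean by more than $t$ with probability at
most $2\exp(-mt^2/(2d^2))$. So by \eqref{m}, each $i$ belongs to $\omega_a$ with
probability at most $q^{-2}$. For each $a$ we may thus fix $y^a$ so that
$|\omega_a|\le n/q^2$.

Next we choose the coordinates. The number of subsets of $[n]$ of size at most
$n/q^2$ does not exceed
$$\sum_{\omega\subset[n]}q^{n/q^2-|\omega|}=q^{n/q^2}(1+1/q)^n\le e^{2n/q}.$$
Hence $\omega_a$ is one and the same set $\omega$ for all $a$ in some
$F\subset G$ with $|F|\ge q^ne^{-2n/q}$. Lemma~\ref{grid} gives a set $\tau$ with
$2^{n-|\tau|}\le e^{3n/q}$. For $\sigma=\tau\setminus\omega$ we get
$$n-|\sigma|\le\frac{3n}{q\ln2}+\frac n{q^2}\le\frac{5n}q\le\epsilon n.$$

Finally we contract the cube. Given $u\in B^\infty_\sigma$, choose
$s\in\{-1,1\}^\tau$ with $s_iu_i=|u_i|$ for $i\in\sigma$. Take $a,b\in F$ as in
Lemma~\ref{grid}, and put $z=\frac12(y^a-y^b)\in\Delta_{2m}S$. For $i\in\sigma$
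we have $1\le s_i(a_i-b_i)\le q-1$, and $z_i$ is within $1/(4q)$ of
$(a_i-b_i)/(2q)$. Thus $1/(4q)\le s_iz_i\le1/2$, and
$$|u_i-z_i|=\big|\,|u_i|-s_iz_i\big|\le1-\frac1{4q}.$$
This shows that
$$B^\infty_\sigma\subset\Delta_{2m}P_\sigma S+
\Big(1-\frac1{4q}\Big)B^\infty_\sigma.$$
By \eqref{m} and Lemma~\ref{iterate},
$B^\infty_\sigma\subset16q\,\Gamma_\theta P_\sigma S$, and $16q\le96/\epsilon$.
\end{proof}

\begin{Thm}\label{quotient}
Let $0<\epsilon<1$, and let $X$ be an $n$-dimensional $p$-normed space with
$d(\hat X,\ell_\infty^n)\le d$. Then $X$ has a quotient $Y$ of dimension at least
$(1-\epsilon)n$ such that, with $c=10^{-6}$,
$$d(Y,\ell_\infty^{\dim Y})\le\frac{96\,d}{\epsilon}\,p^{-1/p}
\left(\frac{d^2(1-\ln\epsilon)}{c\,\epsilon^3}\right)^{1/p-1}.$$
\end{Thm}

\medskip
\noindent{\bf Remark.} The proof of \cite[Theorem 3.4]{KL} gives this bound, up
to the values of the absolute constants, with $c\epsilon^5$ in place of
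$c\epsilon^3$. The statement printed there has $\epsilon^5$ alone, because the
factor $c^{1-1/p}$ is dropped between the last two displays of that proof. Our
bound implies even the printed form, for all $p$ when $\epsilon\le10^{-3}$, and
for all $\epsilon$ when $p$ is bounded away from $0$. In the remaining range,
neither proof removes the factor $c^{1-1/p}$.

\begin{proof}
Choose coordinates in which $B^\infty\subset\Delta B_X\subset dB^\infty$. Apply
Theorem~\ref{main} to $S=B_X$ with
$1-\theta=cd^{-2}\epsilon^3(1-\ln\epsilon)^{-1}$, and let $Y$ be the quotient with
unit ball $P_\sigma B_X$. Then $B_Y\subset dB^\infty_\sigma$, while
Lemma~\ref{pconvex} gives
$B^\infty_\sigma\subset(96/\epsilon)p^{-1/p}(1-\theta)^{1-1/p}B_Y$.
\end{proof}

\section{Cubic quotients and non-convexity}\label{nonconvex}

This section is independent of Section~\ref{cube}. As in \cite{KL}, we use
Elton's theorem \cite{E}, of which we need the following case. There are absolute
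constants $\alpha,\beta\in(0,1]$ such that, if $x_1,\dots,x_N$ lie in the unit
ball of a real normed space and
$$\Ave_{\eta_i=\pm1}\Big\|\sum_{i=1}^N\eta_ix_i\Big\|\ge\frac N4,$$
then there is $I\subset[N]$ with $|I|\ge\alpha N$ and
$\|\sum_{i\in I}t_ix_i\|\ge\beta\sum_{i\in I}|t_i|$ for all scalars $t_i$. The
gain over \cite{KL} comes from replacing their repeated halving of averages by
one application of Maurey's sampling and symmetrization argument \cite{P}.

\begin{Thm}\label{log}
There is an absolute constant $c_1>0$ with the following property. Let $X$ be
$p$-normed, $0<p<1$, and put $A=(p^{1/p}\delta_X/4)^{p/(1-p)}$. Then some
quotient $E$ of $X$ satisfies
$$\dim E\ge\log_2(c_1A),\qquad d(E,\ell_\infty^{\dim E})\le(c_1p)^{-1/p}.$$
\end{Thm}

\medskip
\noindent{\bf Remark.} In \cite[Theorem 4.2]{KL} the dimension obtained is of
order $\ln A/\ln\ln A$. The remark following that theorem shows, by the example
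of $\ell_p^n$, that the order $\ln A$ cannot be exceeded for fixed $p$.

\begin{proof}
Let $c_1=\min(\alpha/12,\beta/2)$. If $c_1A\le2$, a one-dimensional quotient will
do. Otherwise put $N=\lfloor A/3\rfloor\ge A/6$. Below, $\|\cdot\|$ is the norm
of $\hat X$.

Suppose that $B_{\hat X}\subset\Delta_NB_X+\frac12B_{\hat X}$. Lemmas
\ref{iterate} and \ref{pconvex}, with $1-\theta=1/(2N)$, would give
$\delta_X\le4p^{-1/p}(2N)^{1/p-1}$. This means $A\le2N$, which is false. So some
$u\in B_{\hat X}$ is at distance more than $\frac12$ from every point of
$\Delta_NB_X$. Let $\xi_i,\xi_i'$, $i\le N$, be independent copies of a random
vector with values in $B_X$ and mean $u$. By Jensen's inequality and the symmetry
of $\xi_i-\xi_i'$,
$$\frac N2\le\mathbb E\Big\|\sum_{i=1}^N(\xi_i-u)\Big\|
\le\mathbb E\Big\|\sum_{i=1}^N(\xi_i-\xi_i')\Big\|
\le2\,\mathbb E\Ave_{\eta_i=\pm1}\Big\|\sum_{i=1}^N\eta_i\xi_i\Big\|.$$
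Hence Elton's theorem applies to some $x_1,\dots,x_N\in B_X$, and provides a set
$I$.

Let $k=\lfloor\log_2|I|\rfloor$, so that
$k\ge\log_2(\alpha N/2)\ge\log_2(c_1A)$. Map the vectors $x_i$, $i\in I$, onto
$D=\{-1,1\}^k$. This defines an operator of norm at most $1/\beta$ from their
span to $\ell_\infty^k$. By the Hahn--Banach theorem it extends to
$T:\hat X\to\ell_\infty^k$ with the same norm. Let $E$ be the quotient of $X$
with unit ball $TB_X$. Then $D\subset B_E\subset\beta^{-1}[-1,1]^k$. Binary
expansion and Lemma~\ref{pconvex} give
$$[-1,1]^k\subset\Gamma_{1/2}D\subset(2/p)^{1/p}B_E.$$
Therefore $d(E,\ell_\infty^k)\le\beta^{-1}(2/p)^{1/p}\le(c_1p)^{-1/p}$.
\end{proof}

\end{document}
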